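\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\gr}{\mathop{\rm gr}}
\newcommand{\ch}{\mathop{\rm ch}}
\newcommand{\vac}{|0\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\renewcommand{\hat}{\widehat}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
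\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On unitarity of non-principal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove the conjecture of Kac, M\"oseneder
Frajria and Papi that, for a non-zero non-principal nilpotent element $f$ of a
simple Lie algebra $\fg$, the simple $W$-algebra $W_k(\fg,f)$ is unitary for
only finitely many $k$, and we give an explicit finite set containing these
$k$. We also prove that a unitary quasi-lisse vertex algebra is lisse.

\section{Introduction}

A conformal vertex algebra $V$ is called unitary if it carries the following
two structures:

(a) a conjugate linear involution $\phi$, fixing the conformal vector $L$,

(b) a positive definite Hermitian form, such that for each quasi-primary $a$
of conformal weight $\Delta$ the adjoint of the mode $a_n$ is
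$e^{\pi i\Delta}\phi(a)_{-n}$.

The Heisenberg vertex algebras and the vertex algebras of even positive
definite lattices are unitary. The simple affine vertex algebra $V_k(\fg)$ is
unitary iff $k\in\ZZ_+$. The simple Virasoro vertex algebra is unitary iff
$c\ge1$ or $c=1-\frac{6}{m(m+1)}$ for an integer $m\ge2$ \cite{FQS},
\cite{GKO}.

The last two examples belong to the family of simple $W$-algebras
$W_k(\fg,f)$, where $\fg$ is a simple Lie algebra, $f\in\fg$ is nilpotent and
$k\ne-h^\vee$ \cite{KRW}, \cite{KW1}. For principal $f$ there are many unitary
levels. Unitarity of the discrete series for simply laced $\fg$ was proved in
\cite{ACL}, and that of the $W_3$-algebra with $c\ge2$ in \cite{CTW}. Recently
Kac, M\"oseneder Frajria and Papi showed that the principal $W$-algebra of
every $\fg$ is unitary for infinitely many $k$ (\cite{KMP2}, Theorem~1.2). On
the other hand, for minimal $f$ and $\fg\neq s\ell_2$ only collapsing levels can
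be unitary \cite{KMP1}. It is conjectured in \cite{KMP2}, Conjecture~8.5, that
for $f\ne0$ the set of unitary levels is infinite only if $f$ is principal.

In this paper we prove this conjecture, for all $\fg$ and $f$, and with no
restriction on the involution $\phi$. Let $h$ and $h^\vee$ be the Coxeter and
dual Coxeter numbers of $\fg$, let $\ell$ be its lacety, and let
$\fg=\oplus_j\fg_j$ be the Dynkin grading, defined by an element $x$ with
$[x,f]=-f$. We show (Theorem~\ref{th:3.2}) that, if $f$ is not principal and
$W_k(\fg,f)$ is unitary, then
\begin{equation}\label{eq:0.1}
 k=-h^\vee+\frac pu,\ \hbox{ where } p,u\in\NN,\ (p,u)=1,\ \hbox{ and }
 p<h \hbox{ or } u<\ell h ,
\end{equation}
\begin{equation}\label{eq:0.2}
 12\,|u\rho-px|^2\le pu\,\big(\dim\fg_0-\tfrac12\dim\fg_{1/2}\big).
\end{equation}
For $f\ne0$ these conditions have finitely many solutions. The second one
only says that the central charge is non-negative. The first one is hardest
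for distinguished $f$, when the $W$-algebra has neither currents nor fields of
half-integer weight, so that the usual obstructions to unitarity are absent.

Kac and Wakimoto studied a different problem, that
of rationality \cite{KW2}. They apply to admissible modules the quantum
Hamiltonian reduction, which retains the numerator of the character, and
single out the good levels by comparing $\dim\fg^f$ with the dimensions of
centralizers of semisimple elements. This leads them to the sheets through $f$
and to the exceptional pairs $(k,f)$, in which a non-principal $f$ occurs only
with small denominators $u$.

It turns out that unitarity is governed by a similar comparison. We show that
the associated variety of any unitary, finitely strongly generated vertex
algebra which is not lisse contains a point, other than the vertex, which
defines a positive state and at which the Poisson bracket vanishes
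(Theorem~\ref{th:1.1}). For a $W$-algebra this is a non-nilpotent element $s$
of the Slodowy slice with $\dim\fg^s=\dim\fg^f$. We prove that near such a
point the $W$-algebra is formally isomorphic to a $W$-algebra of a Levi
subalgebra (Theorem~\ref{th:2.1}), and that the latter inherits unitarity.
Hence each unitary $W$-algebra comes from a lisse unitary one by induction of
the nilpotent orbit (Theorem~\ref{th:3.1}). In particular, a non-zero reduction
of an admissible $V_k(\fg)$ can be unitary only if the pair $(k,f)$ is
exceptional.

We do not determine which of the finitely many remaining levels are unitary.

\section{Unitary vertex algebras and their associated varieties.}

\subsection{Reflections and positive points.}\label{sec:1.1}

In this section $V=\oplus_{j\in\frac12\ZZ_+}V_j$ is a purely even conformal
vertex algebra with $V_0=\CC\vac$ and $\dim V_j<\infty$. For $a$ of weight
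$\Delta_a$ we write $a(z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\Delta_a}$, and
$[a_\lambda b]=\sum_{j\ge0}\frac{\lambda^j}{j!}a_{(j)}b$. Recall that
\begin{align}
 [a_m,b_n]&=\sum_{j\ge0}\binom{m+\Delta_a-1}{j}(a_{(j)}b)_{m+n},\qquad
 (\partial a)_m=-(m+\Delta_a)a_m, \label{eq:1.1}\\
 (a_{(-1)}b)_m&=\sum_{j\le-\Delta_a}a_jb_{m-j}+\sum_{j>-\Delta_a}b_{m-j}a_j .
 \label{eq:1.2}
\end{align}

The space $R_V=V/V_{(-2)}V$ is a Poisson algebra with product $a_{(-1)}b$ and
bracket $a_{(0)}b$. Its maximal spectrum $X_V$ is the associated variety of
$V$. We regard points of $X_V$ as linear functions $\omega$ on $V$. They vanish
on $\partial V$, and the vertex $\omega_0$ of the cone $X_V$ is the projection
to $V_0$. A finitely strongly generated $V$ is called lisse if
$\dim R_V<\infty$, and quasi-lisse if $X_V$ has finitely many symplectic leaves
\cite{AK}.

We call a conjugate linear involution $a\mapsto a^\dagger$ of the space $V$ a
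\emph{reflection} if it preserves the grading and
\[
 (a_{(n)}b)^\dagger=(-1)^{n+1}a^\dagger{}_{(n)}b^\dagger,\qquad n\in\ZZ .
\]
If $V$ is unitary, then it is simple, $L_1V_1=0$, and
$a^\dagger=e^{\pi i\Delta_a}\phi(a)$ is a reflection. For quasi-primary $a$ we
have $\|a\|^2=\omega_0(a^\dagger{}_{(2\Delta_a-1)}a)$, where $\|\vac\|=1$.

\begin{lemma}\label{lem:1.1}
Let $V$ be simple, with $L_1V_1=0$.

(a) The bilinear form $\omega_0(b_{(2j-1)}a)$ on $V_j$ is non-degenerate.

(b) Suppose that $V$ has a reflection, such that
$\omega_0(a^\dagger{}_{(2\Delta_a-1)}a)\ge0$ for all quasi-primary $a$. Then
all weights of $V$ are integers and $V$ is unitary.
\end{lemma}

\begin{proof}
Since $L_1V_1=0$, the space $V$ is spanned by derivatives of quasi-primary
vectors, and $\omega_0(b_{(n)}a)=0$ for quasi-primary $a,b$ of different
weights. The $a\in V$ with $\omega_0(b_{(n)}a)=0$ for all $b$ and $n$ form a
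proper ideal, which is zero. Hence the form is non-degenerate on quasi-primary
vectors of each weight. On their $i$-th derivatives it is a non-zero multiple
of the same form, and different $i$ give orthogonal subspaces. This proves~(a).

If $j\notin\ZZ$, the form in (a) is skew-symmetric. Applying the hypothesis of
(b) to $a$ and $a^\dagger$, we get $\omega_0(a^\dagger{}_{(2j-1)}a)=0$ for all
quasi-primary $a\in V_j$. By polarization and (a), all such $a$ are zero.

Next, let $y=L^\dagger-L$. Then $y_{(0)}=0$ and $y_{(2)}V_1=0$. Write
$y=b+\partial J$ with $b$ quasi-primary. We have $b_{-1}=y_{(0)}=0$. Commuting
with $L_1$ and then with $L_{-2}$, we get $b_{-2}=0$, so $b=0$. Hence
$J_{(1)}V_1=0$, and $J=0$ by~(a). Thus $\phi(a)=(-1)^{\Delta_a}a^\dagger$ is a
conjugate linear involution of $V$, fixing $L$. By \cite{Li}, \cite{KMP1}, $V$
has a non-degenerate $\phi$-invariant Hermitian form. It is non-negative on
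quasi-primary vectors, hence on their derivatives, proving~(b).
\end{proof}

\begin{definition}\label{def:1.1}
Let $V$ be unitary. A point $\omega\in X_V$ is called \emph{positive} if
\[
 \omega(a^\dagger)=\overline{\omega(a)}\quad\hbox{and}\quad
 \omega([a^\dagger{}_\lambda a])\ge0\qquad\hbox{for all } a\in V,\ \lambda>0 .
\]
\end{definition}

\subsection{Bounds for the modes.}\label{sec:1.2}

In the rest of this section $V$ is unitary and finitely strongly generated.
Choose quasi-primary strong generators $a^i=(a^i)^\dagger$, of weights
$\Delta_i$, $1\le\Delta_i\le D$. The letter $C$ denotes constants, which may
depend on the elements of $V$ under consideration, but not on the integers
$m,n,M$.

Let $a$ be a generator, of weight $\Delta$, and suppose that
$L_qv=L_qv'=a_{q-m}v=0$. Then
$\langle v',[L_q,a_{m-q}]v\rangle=\langle L_{-q}v',a_{m-q}v\rangle$, so by the
Cauchy--Schwarz inequality
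\begin{equation}\label{eq:1.3}
 |\langle v',[L_q,a_{m-q}]v\rangle|^2\le
 \langle v',[L_q,L_{-q}]v'\rangle\,\langle v,[a_{q-m},a_{m-q}]v\rangle .
\end{equation}
Here $[L_q,L_{-q}]=2qL_0+\frac c{12}(q^3-q)$. By (\ref{eq:1.1}) and the
skew-symmetry relation
$a_{(0)}a\in\frac12\partial(a_{(1)}a)+\partial^2V$, we also have
\begin{equation}\label{eq:1.4}
 [L_q,a_{m-q}]=(\Delta q-m)a_m+\cdots,\qquad
 [a_{q-m},a_{m-q}]=(q-m)(a_{(1)}a)_0+\cdots .
\end{equation}
The dots stand for the $m$-th (resp.\ $0$-th) modes of finitely many fixed
vectors of weight less than $\Delta$ (resp.\ $2\Delta-2$), with coefficients
polynomial in $q$ and $m$.

\begin{lemma}\label{lem:1.2}
For each $b\in V$ one has $\|b_mv\|\le C(1+n+|m|)^C\|v\|$ for all
$v\in V_{\le n}$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $P$ be the projection to $V_{\le n}$, and put
\[
 |b|_n=\max_{|m|\le n}\|Pb_mP\|,\qquad
 \Lambda_n=\max\big(1,\ \max_i|a^i|_n^{1/\Delta_i}\big).
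\]
We claim that $|b|_n\le Cn^C\Lambda_n^{\Delta_b}$ for homogeneous $b$. By
induction on the weight, it suffices to pass from $a$ and $b$ of positive
weights to $\partial a$ and $a_{(-1)}b$. For $\partial a$ this is clear. By
(\ref{eq:1.1}) and (\ref{eq:1.2}),
\[
 (a_{(-1)}b)_m=\sum_{j<0}a_jb_{m-j}+\sum_{j\ge0}b_{m-j}a_j
\]
up to the $m$-th modes of fixed vectors of smaller weight. We have $Pa_j=Pa_jP$
for $j<0$ and $a_jP=Pa_jP$ for $j\ge0$. Hence the two sums contribute at most
$(2n+1)|a|_n|b|_n$, and the claim follows.

Now apply (\ref{eq:1.3}) to $v,v'\in V_{\le n}$, $|m|\le n$ and $q=2n+1$. By
(\ref{eq:1.4}) and the claim, $|a^i|_n\le Cn^C\Lambda_n^{\Delta_i-1}$ for all
$i$. Taking the $i$ for which the maximum in $\Lambda_n$ is attained, we obtain
$\Lambda_n\le Cn^C$. Together with the claim, this proves the lemma.
\end{proof}

\begin{remark}
Lemma~\ref{lem:1.2} says that $V$ is energy-bounded in the sense of
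\cite{CKLW}. The method of estimating a field by means of its commutators is
an old one; see \cite{BS} and \cite{CKLW}, Chapter~6.
\end{remark}

We need a sharp bound on vectors which are killed by all high modes. For
$M\in\ZZ_+$ let
\[
 \Omega_M=\{v\in V\,|\ b_nv=0 \hbox{ for all homogeneous } b \hbox{ and all }
 n>\Delta_b+M\}.
\]
This is a graded subspace, and by (\ref{eq:1.1})
\begin{equation}\label{eq:1.5}
 b_m\Omega_M\subset\Omega_{M+\Delta_b+|m|}.
\end{equation}

\begin{lemma}\label{lem:1.3}
For each homogeneous $b\in V$ and all $M,n\ge1$ one has
\[
 \|b_mv\|\le CM^Cn^{\Delta_b/2}\|v\|\quad\hbox{if } |m|\le M,\
 v\in\Omega_M\cap V_{\le n}.
\]
\end{lemma}

\begin{proof}
Let $|b|_{M,n}$ be the largest of the norms of the $b_m$, $|m|\le M$, on
$\Omega_M\cap V_{\le n}$, and put
$\Lambda(M,n)=\max(\sqrt n,\ \max_i|a^i|_{M,n}^{1/\Delta_i})$. On $\Omega_M$
the sums (\ref{eq:1.2}) have at most $CM$ terms, with indices at most $CM$ in
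absolute value. Hence (\ref{eq:1.5}) and induction on the weight give
\begin{equation}\label{eq:1.6}
 |b|_{M,n}\le CM^C\Lambda(CM,CMn)^{\Delta_b}.
\end{equation}
Apply (\ref{eq:1.3}) to $a=a^i$, $v\in\Omega_M\cap V_{\le n}$, $v'=a_mv$ and
$q=2M+D+3$. Its hypotheses hold by (\ref{eq:1.5}), and the first factor on the
right is at most $CM^3n\|v'\|^2$. By (\ref{eq:1.4}) and (\ref{eq:1.6}), there
is an integer $K$ such that
\[
 |a^i|_{M,n}\le CM^C\sqrt n\,\Lambda(KM,KMn)^{\Delta_i-1}.
\]
Therefore the function $y(M,n)=\Lambda(M,n)/\sqrt n\ge1$ satisfies
\[
 y(M,n)\le CM^C\,y(KM,KMn)^{1-1/D}.
\]
Iterate this inequality $j$ times. For fixed $M$ and $n$, Lemma~\ref{lem:1.2}
shows that the logarithm of the last value of $y$ is $O(j^2)$, and it enters
with the coefficient $(1-1/D)^j$. Letting $j\to\infty$, we get
\[
 \log y(M,n)\le\sum_{j\ge0}(1-1/D)^j\log\big(C(K^jM)^C\big).
\]
Thus $y(M,n)\le CM^C$, and the lemma follows from (\ref{eq:1.6}).
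\end{proof}

\subsection{Existence of positive points.}\label{sec:1.3}

\begin{theorem}\label{th:1.1}
Let $V$ be a unitary, finitely strongly generated vertex algebra.

(a) If $V$ is not lisse, then $X_V$ has a positive point $\omega\ne\omega_0$.

(b) If $\omega$ is a positive point, then $\omega(a_{(0)}b)=0$ for all
$a,b\in V$.

(c) If $V$ is quasi-lisse, then it is lisse.
\end{theorem}

\begin{proof}
The orthogonal complement to $V_{(-2)}V$ lies in $\Omega_0$. Hence, if $V$ is
not lisse, there are unit vectors $v^n\in\Omega_0\cap V_n$ for $n$ in an
infinite set. All limits below are taken along a non-principal ultrafilter on
this set.

For homogeneous $b$ let $\hat b_m$ be the sequence of operators
$n^{-\Delta_b/2}b_m$. Consider the sequences of vectors obtained from
$v=(v^n)$ by applying polynomials in the $\hat b_m$. Each of them lies in some
$\Omega_M$, and is bounded by Lemma~\ref{lem:1.3}. Let $\E$ be the quotient of
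the space of these sequences by the kernel of the form
$\lim\langle\,.\,,.\,\rangle$. By Lemma~\ref{lem:1.3} the $\hat b_m$ act on
$\E$, and by (\ref{eq:1.1})
\[
 [\hat a_m,\hat b_{m'}]=0,\qquad \hat{\partial b}_m=0,\qquad
 (\hat b_m)^*=\hat{b^\dagger}_{-m},\qquad \hat L_0=1 .
\]
If $m>\Delta_b$, then $\hat b_mv=0$, hence $\hat b_m=0$ by commutativity. Taking
adjoints, we see that $\hat b_m=0$ for $|m|>\Delta_b$. So we may put
$\hat b=\sum_m\hat b_m$. By (\ref{eq:1.2}),
\begin{equation}\label{eq:1.7}
 (\hat{a_{(-1)}b})_m=\sum_j\hat a_j\hat b_{m-j},
\end{equation}
so that $b\mapsto\hat b$ is a representation of the algebra $R_V$ on $\E$.

We show that these operators are bounded. Let $a=a^i$ and $w,w'\in\E$. Apply
(\ref{eq:1.3}) to representatives of $w$ and $w'$, with $q$ fixed and large,
and divide by $n^{\Delta_i}$. Passing to the limit, first in $n$ and then in
$q$, and taking $w'=\hat a_mw$, we obtain from (\ref{eq:1.4}):
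\begin{equation}\label{eq:1.8}
 \Delta_i^2\,\|\hat a_mw\|^2\le2\,\langle w,(\hat{a_{(1)}a})_0\,w\rangle .
\end{equation}
By (\ref{eq:1.7}), the operator on the right is a polynomial of weighted degree
$2\Delta_i-2$ in the finitely many operators $\hat a^l_m$, $|m|\le\Delta_l$.
Let $\E_j$ be the span of the vectors obtained from $v$ by at most $j$ of these
operators. Then $\E=\cup_j\E_j$. Let $y_j$ be the maximum of $1$ and of the
numbers $\|\hat a^l_m|_{\E_j}\|^{1/\Delta_l}$. By (\ref{eq:1.8}),
$y_j\le Cy_{j+2D}^{1-1/D}$. By (\ref{eq:1.5}) and Lemma~\ref{lem:1.3}, $y_j$
grows at most polynomially. Iterating, we get $y_j\le C^D$ for all $j$, as
required.

Next, we show that for all $a\in V$ and $\lambda>0$
\begin{equation}\label{eq:1.9}
 \hat{[a^\dagger{}_\lambda a]}\ge0 .
\end{equation}
Modulo $\partial V$, the bracket $[a^\dagger{}_\lambda a]$ does not change if a
summand $\partial b$ of $a$ is replaced by $\lambda b$. So we may assume that
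$a=\sum_\Delta a^{[\Delta]}$, where $a^{[\Delta]}$ is quasi-primary of weight
$\Delta$. Put $A_m=\sum_\Delta n^{-\Delta/2}a^{[\Delta]}_m$, and let $q$ be the
integer part of $\lambda\sqrt n$. Represent $w\in\E$ by the vectors
$\sum_{|i|\le M}w_i$, where $w_i\in\Omega_M\cap V_{n+i}$. For large $n$ the
operators $A_{i-q}^*$ kill $\Omega_M$, hence
\[
 0\le\sqrt n\,\Big\|\sum_iA_{i-q}w_i\Big\|^2
 =\sqrt n\sum_{i,i'}\langle w_i,[A_{i-q}^*,A_{i'-q}]w_{i'}\rangle .
\]
Expand the commutator by (\ref{eq:1.1}). The $j$-th product lowers the total
weight by $j+1$, and $n^{-j/2}\binom{q-i+\Delta-1}{j}\to\lambda^j/j!$. Hence
the right-hand side tends to
$\langle w,\hat{[a^\dagger{}_\lambda a]}w\rangle$, proving (\ref{eq:1.9}).

The operators $\hat b$ generate a commutative $C^*$-algebra. Since
$\langle v,\hat Lv\rangle=1$, it has a character $\chi$ with
$\chi(\hat L)\ne0$. By (\ref{eq:1.9}), $\omega(b)=\chi(\hat b)$ is a positive
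point, and $\omega(L)\ne0$. This proves~(a).

Letting $\lambda\to0$ in Definition~\ref{def:1.1}, we get
$\omega(a^\dagger{}_{(0)}a)\ge0$. This number changes sign when $a$ is replaced
by $a^\dagger$, so it is zero, and (b) follows by polarization. Finally, each
point of the $\CC^\times$-orbit of the point $\omega$ from (a) is a symplectic
leaf by~(b). This proves~(c).
\end{proof}

\section{$W$-algebras near the points of a sheet.}

\subsection{The vertex algebras $W^k(\fg,f)$ and $W_k(\fg,f)$.}\label{sec:2.1}

We use the notation of \cite{KW2}. Let $\fg$ be a simple Lie algebra with the
normalized invariant form $(\,.\,|\,.\,)$, let $G$ be its simply connected
group, and assume that $\kappa:=k+h^\vee\ne0$. Include $f$ in an
$s\ell_2$-triple $f,x,e$ with $[x,f]=-f$ and $x$ dominant. Let $\fg_j$ be the
eigenspaces of $\ad x$, and let $\{u_\alpha\}$ be a homogeneous basis of
$\fg_+=\oplus_{j>0}\fg_j$. Given a superspace $T$ with a skew-supersymmetric
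bilinear form $\langle\,.\,,.\,\rangle$, possibly degenerate, let $F(T)$ be the
vertex algebra freely generated by $T$ with $[a_\lambda b]=\langle a,b\rangle$.

Recall that $W^k(\fg,f)$ is the homology of the vertex algebra
\[
 \C=V^k(\fg)\otimes F(A_{\rm ch})\otimes F(A_{\rm ne})
\]
with respect to $d_{(0)}$. Here $A_{\rm ch}$ is the odd space with dual bases
$\varphi_\alpha$, $\varphi^\alpha$ of charges $1$, $-1$, and
$A_{\rm ne}=\fg_{1/2}$ is an even symplectic space with basis $\Phi_\alpha$.
Letting $\Phi_\alpha=0$ for $u_\alpha\notin\fg_{1/2}$, we have
\[
 d=\sum_\alpha m_\alpha\varphi^\alpha
 -\frac12\sum_{\alpha,\beta,\gamma}c^\gamma_{\alpha\beta}\,
 \varphi_\gamma\varphi^\alpha\varphi^\beta,\qquad
 m_\alpha=u_\alpha+(f|u_\alpha)+\Phi_\alpha,\qquad [d_\lambda d]=0 .
\]
We attach to $s\in\fg$ the point of $V^k(\fg)$, and of $\C$, which sends
$a\in\fg$ to $-(s|a)$ and the other generators to zero. Then the $m_\alpha$
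vanish on the Slodowy slice $S_f=f+\fg^e$. We shall use the following facts.

(W1) \cite{KW1}, \cite{DK1}, \cite{KMP1}. The algebra $W=W^k(\fg,f)$ lifts to a
vertex subalgebra of $\C$, consisting of cycles, and restriction to $S_f$
identifies $R_W$ with $\CC[S_f]$. It is freely generated by $\dim\fg^f$ fields
of weights $\ge1$, and $L_1W_1=0$. Its central charge is
\begin{equation}\label{eq:2.1}
 c=\dim\fg_0-\tfrac12\dim\fg_{1/2}-\frac{12}{\kappa}\,|\rho-\kappa x|^2 .
\end{equation}
The homology of $\C$ in non-zero charges vanishes, also when $k$ is an
indeterminate.

(W2) \cite{GG}. The rank of the Poisson structure of $S_f$ at $s$ equals
$\dim\fg^f-\dim\fg^s$. Also, $f$ lies in the closure of $\CC^\times Gs$, and
$Gf\cap S_f=\{f\}$.

(W3) \cite{A1}. Let $M$ be a $\ZZ_+$-graded $V^k(\fg)$-module, locally finite
over $\fg$. Then the homology of $M\otimes F(A_{\rm ch})\otimes F(A_{\rm ne})$
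is concentrated in charge zero, so that it defines an exact functor $H$. One
has $X_{H(V_k(\fg))}=X_{V_k(\fg)}\cap S_f$.

(W4) \cite{A1}. Let $\kappa=p/u$ with coprime $p,u\in\NN$. The level $k$ is
called admissible if $(u,\ell)=1$ and $p\ge h^\vee$, or $\ell$ divides $u$ and
$p\ge h$. In this case $X_{V_k(\fg)}$ is the closure of a nilpotent orbit
$\O_k$. This orbit is principal iff $u\ge h$, resp.\ $u\ge\ell\,{}^Lh^\vee$,
where ${}^Lh^\vee\le h$ is the dual Coxeter number of the dual root system.

Following \cite{AE}, we call a pair $(k,f)$ \emph{exceptional} if $k$ is
admissible and $f\in\O_k$. These pairs include the exceptional pairs of
\cite{KW2}, and the corresponding $W_k(\fg,f)$ are lisse \cite{A1} and rational
\cite{M}.

The next statement was conjectured in \cite{KRW} and is known in many cases;
see \cite{A2}, \cite{AE}. Since we need it for all $f$, we include a proof,
without claiming priority. It compares characters and uses
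Arakawa's equivariant $W$-algebra.

\begin{proposition}\label{prop:2.1}
The vertex algebra $H(V_k(\fg))$ is zero or equal to $W_k(\fg,f)$. In
particular, $W^k(\fg,f)$ is simple if $\kappa\notin\QQ_{\ge0}$.
\end{proposition}

\begin{proof}
Let $\D$ be the vertex algebra of chiral differential operators on $G$ of level
$k$ \cite{AG}. It contains $V^k(\fg)$ and a second affine vertex algebra,
commuting with it. As a module over the second one, $\D$ is induced from
$\CC[G[[t]]]$. The vertex algebra $\mathbf W=H(\D)$ is simple (\cite{A3},
Section~6, and \cite{AM}), and by (W3) it contains $W=W^k(\fg,f)$.

Let $M$ be the space of coinvariants in $\D$ of $\fg[t^{-1}]$, taken for the
second action. It is a $V^k(\fg)$-module, isomorphic to $\CC[G[[t]]/G]$ as a
graded $\fg$-module. Hence $\ch M=\ch V^k(\fg)$, and the natural map
$\psi:V^k(\fg)\to M$ is non-zero. The $W$-module $N=H(M)$ is a quotient of
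$\mathbf W$. We claim that
\begin{equation}\label{eq:2.2}
 \ch N=\ch W,\qquad L_1N_1=0 .
\end{equation}

If $\kappa\notin\QQ_{\ge0}$, then $V^k(\fg)$ is simple, $\psi$ is bijective,
and the claim is clear. Let $\kappa\in\QQ_{>0}$. The modules $M$ and $V^k(\fg)$
have the same irreducible subquotients, with the same multiplicities. The
conformal weights in the reduction of a subquotient with highest weight $\mu$
are at least $(\mu|\mu+2\rho)/2\kappa-(\mu|x)$ \cite{KRW}, and this tends to
infinity with $\mu$. So the first equality follows from exactness of $H$.

For the second one, let $k$ be an indeterminate, and denote by $\tilde V$ and
$\tilde M$ the corresponding free $\CC[\kappa,\kappa^{-1}]$-modules. The map
$\tilde V\to\tilde M$ is injective with a torsion cokernel. This cokernel is a
union of finite iterated extensions of modules to which (W3) applies. Hence, by
(W1), the homology for $\tilde M$ is concentrated in charge zero, and
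$H(\tilde M)/H(\tilde V)$ is a torsion module. The long exact sequences of the
specializations of $k$ now show that $H(\tilde M)$ is torsion-free and maps
onto $N$. Since $L_1$ kills $H(\tilde V)_1$, it kills $H(\tilde M)_1$ and
$N_1$. This proves (\ref{eq:2.2}).

Let $\xi$ span the weight zero subspace of the contragredient module $N^*$. By
(\ref{eq:2.2}), $L_{-1}\xi=0$, so there is a homomorphism of $W$-modules
$W\to N^*$, sending $\vac$ to $\xi$ \cite{Li}. Let $J$ be its kernel. The
vectors $a_{(n)}b$ with $a\in J$, $b\in\mathbf W$ span an ideal of $\mathbf W$,
on which $\xi$ vanishes. Hence $J=0$, and $W\simeq N^*$ by (\ref{eq:2.2}).
Therefore $N\simeq W^*$, and $N_0$ generates an irreducible submodule. It
follows that the image $H(\psi(V^k(\fg)))$ of $W$ in $N$ is zero or
irreducible. The same holds for its quotient $H(V_k(\fg))$.
\end{proof}

We also need these algebras when $\fg$ is replaced by a Levi subalgebra $\fl$,
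or by $\fl'=[\fl,\fl]$. We denote by $V^k(\fl)$ the affine vertex algebra of
the form $\kappa(\,.\,|\,.\,)-\frac12({\rm Killing\ form\ of\ }\fl)$, and by
$W^k(\fl,f')$ its reduction for a nilpotent $f'\in\fl$. The latter is the
tensor product of $W^k(\fl',f')$ and of the Heisenberg vertex algebra of the
center $\fz$ of $\fl$. In turn, $W^k(\fl',f')$ is a tensor product of
$W$-algebras of simple Lie algebras, whose shifted levels are positive integer
multiples of $\kappa$. Facts (W1) and (W2) hold for these algebras as well.

\subsection{Formal neighborhoods and a Darboux lemma.}\label{sec:2.2}

Let $A$ be a finitely strongly generated vertex superalgebra and let $\omega$
be a point of $X_A$. Denote by $A^j$ the span of the vectors
\[
 b^1_{(-n_1-1)}\cdots b^r_{(-n_r-1)}\vac,\qquad b^i\in\ker\omega,\ n_i\ge0,\
 \textstyle\sum_i(2n_i+1)\ge j .
\]
Then $A^j=A$ for $j\le0$, $A^1=\ker\omega$, and $T=A^1/A^2$ is the cotangent
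space of $R_A$ at $\omega$. It carries the form
$\langle a,b\rangle=\omega(a_{(0)}b)$.

\begin{lemma}\label{lem:2.1}
(a) One has $A^i{}_{(n)}A^j\subset A^{i+j-2n-2}$, and $\gr A$ is a quotient of
$F(T)$.

(b) If $A$ is a tensor product of a universal affine vertex algebra and of some
$F(E)$, then $\gr A=F(T)$.
\end{lemma}

\begin{proof}
Let $a\in\ker\omega$. The inclusion $a_{(n)}A^j\subset A^{j-2n-1}$ holds by
definition if $n<0$. For $n\ge0$ it follows by induction on $r$ from the formula
\[
 [a_{(n)},b_{(-m-1)}]=\sum_i\binom ni(a_{(i)}b)_{(n-m-1-i)},
\]
if we write $a_{(i)}b$ as the sum of an element of $\ker\omega$ and a multiple
of $\vac$. The formula for the modes of $a_{(-m-1)}b$ then gives the general
inclusion. The vertex algebra $\gr A$ is generated by $T$ and has no negative
degrees, so that $[a_\lambda b]=\langle a,b\rangle$ for $a,b\in T$. This
proves~(a).

In case (b), shift the generators so that they lie in $\ker\omega$. Their
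$\lambda$-brackets are linear, so the spans of the PBW monomials of degree
$\ge j$ in them form a filtration with the property stated in (a). Its first
term is $\ker\omega$. Hence it coincides with $\{A^j\}$, and (b) follows.
\end{proof}

The Rees algebra $\oplus_{j\in\ZZ}\,\epsilon^{-j}A^j$, with the products
$\epsilon^{2n+2}a_{(n)}b$, is a vertex algebra over $\CC[\epsilon]$. It is
graded by $j$, so that $\deg\epsilon=-1$ and the $n$-th product has degree
$-2n-2$.

By a \emph{formal algebra} $\A$ we mean a system of vertex algebras $\A_N$,
$N\ge1$, graded in this way and free over $\CC[\epsilon]/(\epsilon^N)$, with
$\A_N=\A_{N+1}/(\epsilon^N)$. Homomorphisms are required to preserve the
grading. A homomorphism is an isomorphism if it is so for $N=1$. The quotients
of the Rees algebra form a formal algebra, denoted by $A_\omega$, whose first
term is $\gr A$.

\begin{lemma}\label{lem:2.2}
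Let $\A$ be a purely even formal algebra with $\A_1=F(T)$, where $T$ is
finite-dimensional and has degree $1$. Let $T_0$ be the kernel of the form on
$T$, and let $E$ be a complement to $T_0$.

(a) The embedding $F(E)\to\A_1$ lifts to $\A$, and $\A=F(E)\otimes\A^\perp$,
where $\A^\perp$ is a formal algebra with $\A_1^\perp=F(T_0)$.

(b) Up to isomorphism, $\A^\perp$ depends neither on $E$ nor on the lift.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be a basis of $E$. The space $F(T)$ consists of polynomials in
the variables $\partial^ne_i$ with coefficients in $F(T_0)$, and the
non-negative modes of $E$ span the partial derivatives in these variables.
Hence the cohomology complex of the abelian Lie conformal algebra
$\CC[\partial]\otimes E$ with coefficients in $F(T)$ is the de Rham complex in
these variables, modulo the image of $\partial$ (cf.\ \cite{DK2}). Contraction
with the Euler vector field commutes with $\partial$. So this complex is exact
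in positive degrees, by a homotopy which respects the grading.

Suppose that lifts $e_i\in\A_{N+1}$ satisfy
$[{e_i}_\lambda e_j]=\langle e_i,e_j\rangle+\epsilon^NK_{ij}(\lambda)$, where
$K_{ij}(\lambda)\in F(T)[\lambda]$. Skew-symmetry and the Jacobi identity say
that $K$ is a $2$-cocycle. Hence
$K_{ij}(\lambda)=[{e_i}_\lambda b_j]+[{b_i}_\lambda e_j]$ for some $b_i$ of
degree $N+1$, and the elements $e_i-\epsilon^Nb_i$ satisfy the relations of
$F(E)$. By induction we obtain a lift.

The non-negative modes of $E$ lower the degree, so they act locally nilpotently
on $\A_N$. By the algebraic Stone--von Neumann theorem, $\A_N$ is the tensor
product of $F(E)$ and of its centralizer (cf.\ \cite{GS}). This proves~(a).

If two lifts agree modulo $\epsilon^N$, then their difference modulo
$\epsilon^{N+1}$ is a $1$-cocycle. Hence it has the form
$e_i\mapsto\epsilon^Ny_{(0)}e_i$ with $\deg y=N+2$. Lifting $y$ to $\A$, we get
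an automorphism $\exp(\epsilon^Ny_{(0)})$, which matches the lifts modulo
$\epsilon^{N+1}$. The product of these automorphisms converges, so the two
lifts are conjugate.

Any other complement is the graph of a linear map $E\to T_0$, and this map is
given by $y_{(0)}$ for some $y\in T_0\otimes E\subset F(T)$. Lift $y$ to an
element of $\A$ of degree $2$. Then $y_{(0)}$ is locally nilpotent on $\A_1$,
hence on each $\A_N$. The automorphism $\exp y_{(0)}$ takes a lift of the first
complement to a lift of the second one, proving~(b).
\end{proof}

Note that, by (b), $\A^\perp$ does not change if $\A$ is tensored with $F(E')$,
where $E'$ is a symplectic space.

\subsection{Reduction to a Levi subalgebra.}\label{sec:2.3}

In this subsection $\fg$ may be any of the reductive Lie algebras introduced at
the end of Section~\ref{sec:2.1}.

\begin{proposition}\label{prop:2.2}
If $s\in S_f$ and $\dim\fg^s=\dim\fg^f$, then
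$W^k(\fg,f)_s\simeq V^k(\fg)_s^\perp$.
\end{proposition}

\begin{proof}
Let $\A=\C_s$. By Lemma~\ref{lem:2.1}, $\A_1=F(T)$, where the even part of $T$
is $T_{\bar0}=\fg\oplus A_{\rm ne}$, the odd part is $A_{\rm ch}$, and the
kernel of the form is $\fg^s$. The element $d$ lies in $\C^2$, and its image in
$\A_1$ is $d^0=\sum m_\alpha\varphi^\alpha$.

The $m_\alpha$ span a subspace of $T_{\bar0}$ of dimension $\dim\fg_+$, which is
isotropic since $d^0_{(0)}d^0=0$. It meets $\fg^s$ trivially, because $\ad f$,
and hence $\ad s$, is injective on $\fg_+$. By our assumption,
\[
 \dim T_{\bar0}/\fg^s=\dim\fg-\dim\fg^f+\dim\fg_{1/2}=2\dim\fg_+ .
\]
So we can choose a complement $E$ to $\fg^s$ in $T_{\bar0}$, in which the
$m_\alpha$ span a Lagrangian subspace. Applying Lemma~\ref{lem:2.2} to
$V^k(\fg)\otimes F(A_{\rm ne})$, we obtain
\begin{equation}\label{eq:2.3}
 \A\simeq B\otimes V^k(\fg)_s^\perp,\qquad B=F(E\oplus A_{\rm ch}).
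\end{equation}
We regard $d^0$ as an element of $B$.

The differential $d^0_{(0)}$ sends $\varphi_\alpha$ to $m_\alpha$, and it maps a
complement to the span of the $m_\alpha$ in $E$ isomorphically onto the span of
the $\varphi^\alpha$. Hence it is exact on $E\oplus A_{\rm ch}$. Extend a
contracting homotopy to a derivation of the symmetric algebra underlying
$F(T)$, which commutes with $\partial$ and vanishes on $\fg^s$. Its bracket with
$d^0_{(0)}$ counts the factors from $E\oplus A_{\rm ch}$. Therefore
$H(B,d^0_{(0)})=\CC$, and the complex $\A_1/\partial\A_1$ is exact in non-zero
charges.

We show that an automorphism of $\A$, trivial modulo $\epsilon$, takes $d$ to
$d^0$ modulo $\partial\A$. Suppose that $d=d^0+\epsilon^Nr$ in the Lie
superalgebra $\A_{N+1}/\partial\A_{N+1}$, where $r\in\A_1$ has charge $-1$. In
non-zero charges $\partial$ is injective on $\A_1$, so there this quotient is
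free over $\CC[\epsilon]/(\epsilon^{N+1})$. Hence $d_{(0)}d=0$ implies that $r$
is a cycle of $\A_1/\partial\A_1$. Thus $r\equiv d^0_{(0)}y$ for some $y$ of
charge $0$ and degree $N+2$. The automorphism $\exp(\epsilon^Ny_{(0)})$ takes
$d$ to $d^0$ modulo $\partial\A$ and $\epsilon^{N+1}$, and the assertion
follows by induction. By (\ref{eq:2.3}), we conclude that
\[
 H(\A,d_{(0)})\simeq H(\A,d^0_{(0)})=V^k(\fg)_s^\perp .
\]

The embedding $W\subset\C$ from (W1) now gives a homomorphism
$W_s\to V^k(\fg)_s^\perp$. Modulo $\epsilon$ and in degree $1$ it is a map
$T_s^*S_f\to H(T,d^0_{(0)})\simeq\fg^s$. Restriction to $S_f$ kills the
boundaries in $T$, and it is a left inverse to this map. By the equality of
dimensions, the map is bijective. Hence the composition
$F(T_s^*S_f)\to\gr W\to F(\fg^s)$ is bijective. The first arrow is surjective by
Lemma~\ref{lem:2.1}(a), so the second one is an isomorphism.
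\end{proof}

\begin{theorem}\label{th:2.1}
Let $s\in S_f$ be such that $\dim\fg^s=\dim\fg^f$, and let $\omega_s$ be the
corresponding point. Let $s=\sigma+f'$ be the Jordan decomposition, and let
$\fl=\fg^\sigma$. Then there is a linear map with dense image
\[
 \iota:W^k(\fg,f)\to\prod_jW^k(\fl,f')_j ,
\]
which preserves all $n$-th products and satisfies
$\omega_0\circ\iota=\omega_s$.
\end{theorem}

\begin{proof}
Let $\fp=\fl+\fu$ be a parabolic subalgebra, and let $U_-$ be the opposite
unipotent group. Recall the Wakimoto homomorphism (\cite{F}, Section~6)
\[
 V^k(\fg)\to F(\fu\oplus\fu^*)\otimes V^k(\fl).
\]
The induced map of associated varieties is $U_-\times\fp\to\fg$,
$(g,y)\mapsto({\rm Ad}\,g)y$. Its differential at $(1,s)$ is bijective, since
$\ad s$ is invertible on the Lie algebra of $U_-$. By Lemma~\ref{lem:2.1}(b),
we get $V^k(\fg)_s\simeq F(\fu\oplus\fu^*)\otimes V^k(\fl)_s$.

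Since $\sigma$ is central in $\fl$, the map $a\mapsto a+(\sigma|a)\vac$ defines
an automorphism of $V^k(\fl)$, so that $V^k(\fl)_s\simeq V^k(\fl)_{f'}$.
Applying Lemma~\ref{lem:2.2}(b), and Proposition~\ref{prop:2.2} to both $\fg$
and $\fl$, we obtain
\[
 W^k(\fg,f)_s\simeq V^k(\fg)_s^\perp\simeq V^k(\fl)_{f'}^\perp\simeq
 W^k(\fl,f')_{f'} .
\]

The component of degree $j$ of $(A_\omega)_N$ is $A^j/A^{j+N}$, and $\epsilon$
acts by the inclusions $A^j\subset A^{j-1}$. Hence an isomorphism of two such
formal algebras gives a topological isomorphism of the completions
$\varprojlim A/A^N$, which preserves the products and the functions $\omega$.
For $A=W^k(\fl,f')$ the point $f'$ is $\omega_0$. Since $A$ is strongly
generated by finitely many fields of positive weight, the $A^j$ define the same
topology as the subspaces $A_{\ge j}$. So the completion is $\prod_jA_j$.
\end{proof}

\begin{remark}
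Theorem~\ref{th:2.1} is an affine analogue of Losev's parabolic induction for
finite $W$-algebras \cite{Lo}, and the use of a Darboux theorem follows his
approach. When $f$ and $f'$ have compatible good gradings, Genra \cite{Ge}
constructed a homomorphism $W^k(\fg,f)\to W^k(\fl,f')$, which needs no
completion. We have no control over the sheet in which $s$ lies, and so we need
the general case. For localization of vertex algebras on their associated
varieties, see also \cite{AKM}, \cite{BMR}.
\end{remark}

\section{Unitary levels.}

\subsection{The main theorems.}\label{sec:3.1}

\begin{lemma}\label{lem:3.1}
In the situation of Theorem~\ref{th:2.1}, suppose that $W_k(\fg,f)$ is unitary
and that $\omega_s$ is a positive point of it. Then $W_k(\fl',f')$ is unitary.
\end{lemma}

\begin{proof}
Let $U=W_k(\fl,f')$, and let $I$ be the maximal ideal of $W=W^k(\fg,f)$. Compose
$\iota$ with the projection to $\prod_jU_j$, and let $F^j\subset W$ be the
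preimage of $\prod_{i\ge j}U_i$. Then
$F^i{}_{(n)}F^j\subset F^{i+j-n-1}$. Since $\iota$ has dense image,
$\oplus_jF^j/F^{j+1/2}\simeq U$ as a vertex algebra. For $a,b\in F^j$ with images
$\bar a,\bar b\in U_j$ we have
\begin{equation}\label{eq:3.1}
 \omega_s(b_{(n)}a)=0 \hbox{ for } n<2j-1,\qquad
 \omega_s(b_{(2j-1)}a)=\omega_0(\bar b_{(2j-1)}\bar a).
\end{equation}
Hence, by Lemma~\ref{lem:1.1}(a),
\[
 F^{j+1/2}=\{a\in F^j\,|\ \omega_s(b_{(2j-1)}a)=0\hbox{ for all } b\in F^j\}.
\]
The function $\omega_s$ vanishes on $I$ and satisfies
$\omega_s(a^\dagger)=\overline{\omega_s(a)}$. By induction on $j$, it follows
that $I\subset F^j$ and that $F^j/I$ is $\dagger$-stable. Thus $\dagger$ induces
a reflection of $U$.

Let $a\in F^j/I$, $j>0$. By (\ref{eq:3.1}),
\[
 0\le\omega_s([a^\dagger{}_\lambda a])=\frac{\lambda^{2j-1}}{(2j-1)!}\,
 \omega_0(\bar a^\dagger{}_{(2j-1)}\bar a)+O(\lambda^{2j}).
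\]
Letting $\lambda\to0$ and using Lemma~\ref{lem:1.1}(b), we conclude that $U$ is
unitary.

It remains to remove the Heisenberg factor. The space
$Z=\{J\in U_1\,|\,J_0=0\}$ contains $\fz$ and is $\dagger$-stable, so the form
$\omega_0(J_{(1)}J')$ is non-degenerate on it. Hence $U$ is the tensor product
of the Heisenberg vertex algebra of $Z$ and of its centralizer, and the group
$O(Z)$ acts on $U$ by automorphisms. The form is non-degenerate on $\fz$ as
well. By Witt's theorem, after conjugating $\dagger$ by an element of $O(Z)$ we
may assume that it preserves $\fz$. Then it preserves the centralizer
$W_k(\fl',f')$ of $\fz$, which is therefore unitary by Lemma~\ref{lem:1.1}(b).
\end{proof}

\begin{theorem}\label{th:3.1}
Let $\fg$ be a simple Lie algebra, and suppose that $W_k(\fg,f)$ is unitary.

(a) There exist a Levi subalgebra $\fl$ and a nilpotent element $f'\in\fl$, such
that the orbit of $f$ is induced from that of $f'$, and $W_k([\fl,\fl],f')$ is
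unitary and lisse. In particular, if $f$ is rigid, then $W_k(\fg,f)$ is lisse.

(b) If $k$ is admissible and $f\in\overline{\O}_k$, then the pair $(k,f)$ is
exceptional.
\end{theorem}

\begin{proof}
We prove (a) by induction on the rank, for $\fg$ and for the derived algebras
of all its Levi subalgebras. If $W_k(\fg,f)$ is lisse, take $\fl=\fg$.
Otherwise Theorem~\ref{th:1.1} gives a positive point $s\in S_f$, $s\ne f$, at
which the Poisson bracket vanishes. By (W2), $\dim\fg^s=\dim\fg^f$.

If $s$ were nilpotent, then $f$ would lie in the closure of the orbit $Gs$,
which has the same dimension as $Gf$. This would give
$s\in Gf\cap S_f=\{f\}$. Hence $s=\sigma+f'$ with $\sigma\ne0$, and
$\fl=\fg^\sigma$ is a proper Levi subalgebra.

The nilpotent elements in the closure of $\CC^\times Gs$ form the closure of the
orbit induced from $(\fl,f')$, and this orbit has the same dimension as $Gs$
\cite{B}. By (W2), it is the orbit of $f$. The algebra $W_k(\fl',f')$ is
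unitary by Lemma~\ref{lem:3.1}. Now (a) follows from the inductive assumption
and transitivity of induction.

In case (b), Proposition~\ref{prop:2.1}, (W3) and (W4) show that the associated
variety of $W_k(\fg,f)$ is $\overline{\O}_k\cap S_f$. It consists of nilpotent
elements, so it contains no point $s$ as above. Hence $W_k(\fg,f)$ is lisse.
Since this variety has dimension $\dim\O_k-\dim Gf$, we get $f\in\O_k$.
\end{proof}

\begin{theorem}\label{th:3.2}
Let $f$ be a non-principal nilpotent element of a simple Lie algebra $\fg$, and
suppose that $W_k(\fg,f)$ is unitary. Then

(a) $k+h^\vee$ is a positive rational number;

(b) $k$ is not an admissible level with principal $\O_k$;

(c) conditions (\ref{eq:0.1}) and (\ref{eq:0.2}) hold.
\end{theorem}

\begin{proof}
Suppose that $\kappa\notin\QQ_{>0}$, and take $\fl$ and $f'$ as in
Theorem~\ref{th:3.1}(a). By Proposition~\ref{prop:2.1}, applied to the simple
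ideals of $\fl$, we have $W_k(\fl',f')=W^k(\fl',f')$. By (W1), this algebra is
lisse only if $\fl'=0$. But then $\fl$ is a Cartan subalgebra, and the induced
orbit is the principal one. This contradiction proves~(a).

Claim (b) follows from Theorem~\ref{th:3.1}(b). Condition (\ref{eq:0.1}) follows
from (a), (b) and (W4). Finally, $c=2\|L\|^2\ge0$, which is (\ref{eq:0.2}) by
(\ref{eq:2.1}).
\end{proof}

\begin{corollary}[Conjecture 8.5 of \cite{KMP2}]\label{cor:3.1}
Let $f$ be a non-zero nilpotent element of a simple Lie algebra $\fg$. Then
$W_k(\fg,f)$ is unitary for infinitely many $k$ iff $f$ is principal.
\end{corollary}

\begin{proof}
The ``if'' part is \cite{KMP2}, Theorem~1.2. Let $f$ be non-principal. Since
$x\ne0$, the function (\ref{eq:2.1}) tends to $-\infty$ as $\kappa\downarrow0$
and as $\kappa\to+\infty$. Hence (\ref{eq:0.2}) confines $p/u$ to a compact
subset of $(0,\infty)$. By (\ref{eq:0.1}), one of $p$ and $u$ is bounded, and
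therefore both are.
\end{proof}

\begin{remark}\label{rem:3.1}
In the situation of Theorem~\ref{th:3.1}(b), with $(u,\ell)=1$, the recent
preprint \cite{O} gives a further restriction. The algebra $W_k(\fg,f)$ is
lisse and rational, so by \cite{O} all its irreducible modules are unitary.
Hence the growth of its character equals $c$. This growth is
$\dim\fg^f-\frac{h^\vee}{pu}\dim\fg$ (\cite{KW2}, Theorem~2.2, and \cite{AEM}).
Using the strange formula $12|\rho|^2=h^\vee\dim\fg$, we obtain
\begin{equation}\label{eq:3.2}
 |u\rho-px|^2+\tfrac18\,pu\dim\fg_{1/2}=|\rho|^2 .
\end{equation}
For principal $f$ this test was used in \cite{ACL}. None of the theorems above
depends on \cite{O}.
\end{remark}

\subsection{Example of $\fg=G_2$, $f=$ subregular nilpotent.}\label{sec:3.2}

Here $f$ is distinguished, $x$ is the highest root, $\dim\fg_0=4$ and
$\fg_{1/2}=0$. The algebra $W^k(\fg,f)$ is generated by fields of weights
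$2,2,2,3$. Since $|\rho|^2=14/3$, $(\rho|x)=3$ and $|x|^2=2$, formula
(\ref{eq:2.1}) becomes
\[
 c=\frac{4(2-\kappa)(6\kappa-7)}{\kappa}.
\]
Thus $c\ge1$ for all negative $\kappa$ and on an interval of positive $\kappa$,
so the Virasoro subalgebra excludes none of these levels. By
Theorem~\ref{th:3.2} and (W4), a unitary level has $7/6\le\kappa\le2$ and
$u\in\{1,2,3,4,5,6,9\}$. This leaves seventeen values of $\kappa$:
\[
 2,\ \tfrac32,\ \tfrac43,\ \tfrac53,\ \tfrac54,\ \tfrac74,\ \tfrac65,\
 \tfrac75,\ \tfrac85,\ \tfrac95,\ \tfrac76,\ \tfrac{11}6,\ \tfrac{11}9,\
 \tfrac{13}9,\ \tfrac{14}9,\ \tfrac{16}9,\ \tfrac{17}9 .
\]

\subsection{Conjectures.}\label{sec:3.3}

Theorem~\ref{th:1.1} and Remark~\ref{rem:3.1} suggest the following two
statements, which we have not proved.

\vspace{1ex}

\textbf{Conjecture A.}~~If $V$ is unitary and finitely strongly generated, then
the positive points are Zariski dense in $X_V$. In particular, the Poisson
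structure of $X_V$ is zero.

\vspace{1ex}

\textbf{Conjecture B.}~~If $(k,f)$ is an exceptional pair with $(u,\ell)=1$,
satisfying (\ref{eq:3.2}), and all conformal weights of $W_k(\fg,f)$ are
integers, then $W_k(\fg,f)$ is unitary.

\end{document}
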